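\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\coex}{\mathrm{co^{+}ex}}

\begin{document}
\title{\bf\Large Extremal daisy-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph avoids the daisy $D^r_t$ if the link of every $(r-2)$-set is $K_t$-free. For all $q\ge2$ and $r\ge3$, we prove that an $n$-vertex $D^r_{q+2}$-free hypergraph whose minimum positive codegree is close to $\frac{q^r-q^{r-1}}{q^r-1}n$ is a subgraph of a blowup of the bases of a projective geometry of order $q$.

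When such a geometry exists, this determines the positive codegree Tur\'an number of the daisy exactly for all large $n$, and the answer is the Griesmer bound from coding theory. When none exists, it shows that the density is strictly smaller. We also prove a Kruskal--Katona-type inequality for daisy-free hypergraphs, with equality precisely for balanced blowups of projective geometries.
\end{abstract}

\section{Introduction}

An \textbf{$r$-graph} $\cH$ is a family of $r$-subsets, called edges, of a finite vertex set. A \textbf{face} of $\cH$ is a subset of an edge, and the \textbf{shadow} $\partial\cH$ consists of the faces of size $r-1$. We write $F+v$ for $F\cup\{v\}$ and $F-v$ for $F\setminus\{v\}$. The \textbf{neighborhood} and the \textbf{link} of a set $F$ are
\[
N(F):=\{v\notin F\colon F+v\text{ is a face}\},\qquad L(F):=\{E\setminus F\colon F\subseteq E\in\cH\}.
\]
For $T\in\partial\cH$ let $d(T):=|N(T)|$. The \textbf{minimum positive codegree}~\cite{BLP21} of a nonempty $r$-graph is $\delta^+(\cH):=\min\{d(T)\colon T\in\partial\cH\}$.

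The \textbf{positive codegree Tur\'an number} $\coex(n,D)$ is the largest value of $\delta^+(\cH)$ over all $D$-free $r$-graphs on $n$ vertices. Its \textbf{density} is $\gamma^+(D):=\lim_{n\to\infty}\coex(n,D)/n$. Both were introduced by Halfpap--Lemons--Palmer~\cite{HLP22}.

The \textbf{daisy} $D^r_t$ of Bollob\'as--Leader--Malvenuto~\cite{BLM11} has as its edges the sets $S\cup e$, where $S$ is a fixed $(r-2)$-set and $e$ ranges over the pairs of a $t$-set disjoint from $S$. The $3$-graph $D^3_t$ is usually called $J_t$. Halfpap--Lemons--Palmer determined $\coex(n,J_3)$ exactly, and obtained the following bounds in general.

\begin{theorem}[Halfpap--Lemons--Palmer~\cite{HLP22}]
For $t\ge3$, we have $(t-2)\lfloor n/t\rfloor\le\coex(n,J_t)\le\frac{t-2}{t-1}n$.
\end{theorem}

They also showed that $\gamma^+(J_4)\ge4/7$ using the complement of the Fano plane. Balogh--Halfpap--Lidick\'y--Palmer~\cite{BHLP24} proved with flag algebras that this is tight, and that the construction is asymptotically extremal. For integers $q\ge2$ and $r\ge1$, put
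\[
\theta_r:=\frac{q^r-1}{q-1}\qquad\text{and}\qquad\gamma_r:=\frac{q^{r-1}}{\theta_r}=\Big(1+\frac1q+\dots+\frac1{q^{r-1}}\Big)^{-1}.
\]
Hou--Hou--Liu--Zeng--Zhang~\cite{HHLZZ26} studied $\gamma^+(D^r_{q+2})$ in every uniformity. For prime powers $q$, their lower bound comes from a construction of Ellis--Ivan--Leader~\cite{EIL24}, described below, which has density $\gamma_r$. Very recently, Luo~\cite{Luo26} proved a general upper bound by means of an inequality for systems of $K_{q+1}$-free graphs. Our argument also gives $\gamma^+(D^r_{q+2})\le\gamma_r$, but we regard this asymptotic statement as Luo's and claim no novelty for it.

In this work, we address the exact problem. We determine $\coex(n,D^r_{q+2})$ and the structure of the extremal hypergraphs, and we decide when the density $\gamma_r$ is attained. To our knowledge, the exact value was open even for $J_4$.

\medskip\noindent\textbf{Construction $\cB(P,\varphi)$.}
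A \textbf{geometry} of rank $r$ and order $q$ is a line with $q+1$ points if $r=2$, a projective plane of order $q$ if $r=3$, and the projective space $\mathrm{PG}(r-1,q)$ if $r\ge4$. In the last case $q$ must be a prime power. We regard a geometry $P$ as a matroid, in which a flat of rank $j$ has $\theta_j$ points.

Given a map $\varphi\colon V\to P$, the \textbf{blowup} $\cB(P,\varphi)$ is the $r$-graph of all $r$-subsets of $V$ that $\varphi$ maps onto bases. Its \textbf{parts} are the sets $\varphi^{-1}(p)$, and it is \textbf{balanced} if they have equal size. The link of every $(r-2)$-set is $(q+1)$-partite, so $\cB(P,\varphi)$ is $D^r_{q+2}$-free. Each hyperplane misses $q^{r-1}$ points, so a balanced blowup has $\delta^+=\gamma_r|V|$.

\medskip
Our main result is an Andr\'asfai--Erd\H{o}s--S\'os-type theorem (cf.~\cite{AES74}), in which the geometry is part of the conclusion.

\begin{theorem}\label{thm:main}
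For all integers $q\ge2$ and $r\ge3$ there is $\varepsilon>0$ with the following property. Suppose that $\cH$ is a $D^r_{q+2}$-free $r$-graph on $n$ vertices with
\[
\delta^+(\cH)\ge(\gamma_r-\varepsilon)n.
\]
Then $\cH\subseteq\cB(P,\varphi)$ for some geometry $P$ of rank $r$ and order $q$ and some $\varphi\colon V(\cH)\to P$.
\end{theorem}

No edge or vertex has to be removed, and $n$ need not be large. This makes an exact solution possible.

\begin{theorem}\label{thm:exact}
Let $q\ge2$ and $r\ge3$ be integers.
\begin{enumerate}[label=(\roman*)]
\item If a geometry of rank $r$ and order $q$ exists, then for all sufficiently large $n$,
\[
\coex(n,D^r_{q+2})=\max\Big\{d\colon \sum_{i=0}^{r-1}\Big\lceil\frac d{q^i}\Big\rceil\le n\Big\}.
\]
\item If no such geometry exists, then $\gamma^+(D^r_{q+2})<\gamma_r$.
\item For every $n$, the $D^r_{q+2}$-free $r$-graphs on $n$ vertices with $\delta^+=\gamma_rn$ are exactly the balanced blowups of such geometries.
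\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The inequality in (i) is the Griesmer bound~\cite{Gri60} for linear codes of length $n$, dimension $r$ and distance $d$.
\item For large $n$, part (i) gives $\coex(n,J_4)=\lfloor4n/7\rfloor-1$ if $n\equiv2\pmod7$, and $\coex(n,J_4)=\lfloor4n/7\rfloor$ otherwise.
\item For $r\ge4$, we have $\gamma^+(D^r_{q+2})=\gamma_r$ if and only if $q$ is a prime power. For $r=3$, equality holds if and only if a projective plane of order $q$ exists. For instance, $\gamma^+(J_8)<36/43$.
\end{itemize}

Frankl--F\"uredi--Kalai~\cite{FFK88} bounded the size of a multipartite hypergraph in terms of its shadow, and Liu--Mubayi~\cite{LM21} began the systematic study of this problem for hypergraphs with a forbidden subgraph. We obtain a sharp inequality for daisies.

\begin{theorem}\label{thm:shadow}
Let $q\ge2$ and $r\ge3$ be integers. Every nonempty $D^r_{q+2}$-free $r$-graph $\cH$ satisfies
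\[
\big(r!\,|\cH|\big)^{r-1}\le\gamma_2\gamma_3\cdots\gamma_r\,\big((r-1)!\,|\partial\cH|\big)^r.
\]
Equality holds if and only if $\cH$ is, apart from isolated vertices, a balanced blowup of a geometry of rank $r$ and order $q$.
\end{theorem}

The \textbf{feasible region function} $g(D,x)$ of~\cite{LM21} is the largest limiting edge density of $D$-free $r$-graphs whose shadow density tends to $x$.

\begin{corollary}\label{cor:region}
If a geometry of rank $r\ge3$ and order $q$ exists, then
\[
g(D^r_{q+2},x)=\big(\gamma_2\cdots\gamma_r\,x^r\big)^{1/(r-1)}\qquad\text{for}\quad 0\le x\le\prod_{j=1}^{r-2}\Big(1-\frac{\theta_j}{\theta_r}\Big).
\]
In particular, $g(J_4,x)=\sqrt{8/21}\,x^{3/2}$ for $0\le x\le6/7$.
\end{corollary}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and the other results in Section~\ref{sec:rest}. Section~\ref{sec:remarks} collects some open problems.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

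\subsection{Preliminaries}

Fix $q\ge2$, and call an $r$-graph \textbf{daisy-free} if it is $D^r_{q+2}$-free. For $r=2$ this means $K_{q+2}$-free. For $r\ge2$ we have
\begin{equation}\label{eq:gamma}
\gamma_r>\frac12,\qquad\frac1{\gamma_r}=1+\frac1{q\gamma_{r-1}},\qquad1-\frac{\gamma_r}{\gamma_{r-1}}=\frac1{\theta_r}.
\end{equation}
If $p$ is a point of a geometry $P$ of rank $r\ge3$, then the lines through $p$ form a geometry $P/p$ of rank $r-1$ and the same order. The bases of $P$ containing $p$ are the sets $B+p$ such that $B$ projects onto a basis of $P/p$.

\begin{fact}\label{fact:faces}
Let $\cH$ be a nonempty daisy-free $r$-graph, let $\delta:=\delta^+(\cH)$, and let $F$ be a face.
\begin{enumerate}[label=(\roman*)]
\item If $|F|\le r-1$, then $|N(F)|\ge\delta$. Hence $F$ lies in at least $\delta^{r-|F|}/r!$ edges.
\item If $|F|\le r-2$, then $L(F)$ is a daisy-free $(r-|F|)$-graph on $N(F)$ with $\delta^+(L(F))\ge\delta$.
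\item Replacing every vertex by $k$ clones gives a daisy-free $r$-graph with $\delta^+=k\delta$.
\end{enumerate}
\end{fact}

For (i), extend $F$ to some $T\in\partial\cH$ and note that $N(T)\subseteq N(F)$. Part (ii) is immediate. Part (iii) holds because any two vertices of a daisy lie in a common edge.

We need two results about matroids.

\begin{theorem}[{\cite[Theorem~39.1]{Sch03}}]\label{thm:local}
A nonempty family $\mathcal I$ closed under taking subsets is the family of independent sets of a matroid if, whenever $I,I'\in\mathcal I$ satisfy $|I\setminus I'|=1$ and $|I'\setminus I|=2$, there is $z\in I'\setminus I$ with $I+z\in\mathcal I$.
\end{theorem}

\begin{theorem}[Kung~\cite{Kun93}]\label{thm:kung}
A simple matroid of rank $r\ge3$ with no $U_{2,q+2}$-minor has at most $\theta_r$ elements. If it has exactly $\theta_r$ elements, then it is a geometry of rank $r$ and order $q$.
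\end{theorem}

Below, $J$ is the all-ones matrix, and $f(I):=\sum_{x\in I}f_x$ for a vector $f$.

\begin{proposition}\label{prop:exchange}
Let $G$ be a $K_{q+1}$-free graph on $V$ with adjacency matrix $A$. Let $M$ be a symmetric nonnegative matrix and let $b\ge0$. Suppose that $f^{\top}Mf\ge bf(V)^2$ for all $f\ge0$. Obtain $M'$ from $M$ by replacing the entries indexed by edges of $G$ with $0$. Then every probability vector $f$ satisfies
\[
f^{\top}M'f\ge b\big((q-1)f^{\top}Af-(q-2)\big).
\]
\end{proposition}

\begin{proof}
We may assume that $b=1$. Let $Q:=M'-(q-1)A+(q-2)J$, let $f$ minimize $f^{\top}Qf$ over probability vectors, and suppose that the minimum is negative. For each $x$ in the support $U$ of $f$, minimality gives $(Qf)_x=f^{\top}Qf<0$. That is,
\[
e(x):=(q-1)(Af)_x-(q-2)>(M'f)_x\ge0.
\]
The non-neighbors of $x$, including $x$ itself, have total weight $(1-e(x))/(q-1)<1/(q-1)$. So any $q-1$ or fewer vertices of $U$ have a common neighbor in $U$.

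Choose a clique $R\subseteq U$ of size $q-1$ maximizing $\sum_{y\in R}e(y)$, and let $I$ be its common neighborhood in $U$. Then $I$ is independent, and
\[
f(I)\ge1-\sum_{y\in R}\frac{1-e(y)}{q-1}\ge\min_{y\in R}e(y).
\]
The matrices $M'$ and $M$ agree on $I\times I$, so $\sum_{x\in I}f_x(M'f)_x\ge f(I)^2$. Thus some $x\in I$ has $e(x)>(M'f)_x\ge f(I)$. Exchanging $x$ for a vertex of $R$ that minimizes $e$ contradicts the choice of $R$.
\end{proof}

The scheme of the next proof, which removes one graph at a time and uses the quantity $(q-1)p-(q-2)$ for a graph of density $p$, follows Luo~\cite{Luo26}. We need the remainder term, so we give all details.

\begin{proposition}\label{prop:system}
Let $s\ge1$, and let $G_1,\dots,G_s$ be $K_{q+1}$-free graphs on $V$ with adjacency matrices $A_1,\dots,A_s$. Let $j(x,y)$ be the number of these graphs containing $xy$, with $j(x,x):=0$. Let $f$ be a probability vector and put $\tau_i:=1-\frac1q-f^{\top}A_if$. Then $\tau_i\ge0$, and
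\[
(s+1)\sum_{x,y\in V}\frac{f_xf_y}{1+j(x,y)}\ge\frac1{\gamma_{s+1}}+\frac{1}{sq^{s-1}}\sum_{i=1}^s\tau_i.
\]
\end{proposition}

\begin{proof}
The inequality $\tau_i\ge0$ is the Motzkin--Straus theorem~\cite{MS65}. We use induction on $s$. Let $j_i(x,y)$ count the graphs other than $G_i$ that contain $xy$, and let $K_i$ be the matrix with entries $1/(1+j_i(x,y))\ge1/s$.

We have $f^{\top}K_if\ge f(V)^2/(s\gamma_s)$ for all $f\ge0$. This is trivial for $s=1$ and follows from the induction hypothesis otherwise. Apply Proposition~\ref{prop:exchange} to $G_i$ with
\[
M:=K_i-\frac Js\qquad\text{and}\qquad b:=\frac1{s\gamma_s}-\frac1s=\frac{1-q^{1-s}}{s(q-1)}.
\]
Since $(q-1)f^{\top}A_if-(q-2)=\frac1q-(q-1)\tau_i$, we obtain
\[
\sum_{(x,y)\colon xy\notin G_i}\frac{f_xf_y}{1+j(x,y)}\ge\frac1s\Big(\frac1q+\tau_i\Big)+b\Big(\frac1q-(q-1)\tau_i\Big)=\frac1{sq\gamma_s}+\frac{\tau_i}{sq^{s-1}}.
\]
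Here the sum includes the pairs with $x=y$. Now sum over $i$. The coefficient of $f_xf_y$ on the left becomes $\frac{s-j}{1+j}=\frac{s+1}{1+j}-1$, where $j=j(x,y)$, and~\eqref{eq:gamma} finishes the proof.
\end{proof}

Let $\cH$ be a daisy-free $r$-graph. For $T\in\partial\cH$ and $t\in T$, let $G_{T,t}$ be the subgraph of $L(T-t)$ induced on $N(T)$. Since $t$ is adjacent in $L(T-t)$ to all of $N(T)$, the graph $G_{T,t}$ is $K_{q+1}$-free. Put
\[
\tau(T,t):=1-\frac1q-\frac{2|G_{T,t}|}{d(T)^2}\ge0.
\]

\begin{proposition}\label{prop:master}
Let $r\ge2$ and let $\cH$ be a nonempty daisy-free $r$-graph on $n$ vertices.
\begin{enumerate}[label=(\roman*)]
\item For all weights $w\colon\cH\to[0,\infty)$ and all probability distributions $\mu$ on $V(\cH)$,
\[
\sum_{T\in\partial\cH}\Big(\sum_{x\in N(T)}\sqrt{w(T+x)\mu(x)}\Big)^2\le r\gamma_r\sum_{E\in\cH}w(E).
\]
\item With $c:=1/((r-1)q^{r-2})$,
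\[
\sum_{T\in\partial\cH}d(T)^2\Big(\frac1{\gamma_r}+c\sum_{t\in T}\tau(T,t)\Big)\le n\sum_{T\in\partial\cH}d(T).
\]
In particular, $\delta^+(\cH)\le\gamma_rn$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a_T(x):=\sqrt{w(T+x)\mu(x)}$, and let $j_T(x,y)$ count the $t\in T$ with $xy\in G_{T,t}$. We claim that
\begin{equation}\label{eq:count}
\sum_{E\in\cH}w(E)=\sum_{E\in\cH}\sum_{y\in V(\cH)}w(E)\mu(y)\ge\sum_{T\in\partial\cH}\ \sum_{x,y\in N(T)}\frac{a_T(x)a_T(y)}{1+j_T(x,y)}.
\end{equation}
The terms with $y\in E$ in the middle sum to the terms with $x=y$ on the right. Group the other terms by the $(r+1)$-set $W=E+y$. Let $Y:=\{y\in W\colon W-y\in\cH\}$ and $c_y:=w(W-y)\mu(y)$. If $|Y|\ge2$, then the AM--GM inequality gives
\[
\sum_{y\in Y}c_y\ge\frac1{|Y|-1}\sum_{x,y\in Y,\ x\ne y}\sqrt{c_xc_y}.
\]
For $T=W\setminus\{x,y\}$ we have $\sqrt{c_xc_y}=a_T(x)a_T(y)$ and $|Y|-1=1+j_T(x,y)$. This proves~\eqref{eq:count}.

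For each $T$ with $a_T\ne0$, apply Proposition~\ref{prop:system} to the $r-1$ graphs $G_{T,t}$, with $f$ proportional to $a_T$. Dropping the remainder term gives (i). Taking $w=1$ and $\mu=1/n$, and using $r|\cH|=\sum_Td(T)$, gives (ii).
\end{proof}

\subsection{Two key propositions}

It is convenient to work with sequences of $r$-graphs whose order $n$ tends to infinity, with $q$ and $r$ fixed. We suppress the index of the sequence. Call $\cH$ \textbf{near-extremal} if it is daisy-free and $\delta^+(\cH)\ge(\gamma_r-o(1))n$. Say that $\cH$ is \textbf{close} to $\cB(P,\varphi_0)$ if every part of $\varphi_0$ has size $(1/\theta_r+o(1))n$ and $|\cH\triangle\cB(P,\varphi_0)|=o(n^r)$.

\begin{proposition}\label{prop:approx}
Let $r\ge3$ and let $\cH$ be near-extremal. Then, along a subsequence, $\cH$ is close to $\cB(P,\varphi_0)$ for some geometry $P$ of rank $r$ and order $q$ and some maps $\varphi_0$.
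\end{proposition}

\begin{proposition}\label{prop:rigid}
Let $r\ge2$, and let $\cH$ be near-extremal and close to $\cB(P,\varphi_0)$. Then for large $n$ there is a map $\varphi$ with $\cH\subseteq\cB(P,\varphi)$.
\end{proposition}

The proofs are given in Sections~\ref{sec:approx} and~\ref{sec:rigid}.

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that no $\varepsilon$ works. Then there is a sequence of daisy-free $r$-graphs with $\delta^+\ge(\gamma_r-o(1))n$, none of which is contained in a blowup of a geometry of order $q$. Cloning vertices preserves these properties by Fact~\ref{fact:faces}(iii), so we may assume that $n\to\infty$. This contradicts Propositions~\ref{prop:approx} and~\ref{prop:rigid}.\qed

\subsection{Proof of Proposition~\ref{prop:approx}}\label{sec:approx}

A \textbf{defect} consists of a set $T\in\partial\cH$, a vertex $t\in T$, and three vertices of $N(T)$ that span exactly one edge of $G_{T,t}$. We first treat hypergraphs without defects, and then reduce to this case by sampling.

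\begin{claim}\label{claim:matroid}
Let $\eta>0$ be sufficiently small. Let $\cG$ be a daisy-free $r$-graph on $k$ vertices with no defects and with $\delta^+(\cG)\ge(\gamma_r-\eta)k$. Then $\cG$ consists of $O(\eta k)$ isolated vertices and a blowup of a geometry of rank $r$ and order $q$ whose parts have size $(1/\theta_r+O(\eta))k$.
\end{claim}

\begin{proof}
By~\eqref{eq:gamma} and Fact~\ref{fact:faces}(i), any two faces of size at most $r-1$ have intersecting neighborhoods. We show by downward induction on $|F|\le r-2$ that
\begin{equation}\label{eq:aug}
\text{if $F+a+b$ is a face and $y\in N(F)\setminus\{a,b\}$, then $F+a+y$ or $F+b+y$ is a face.}
\end{equation}
Here $a$ and $b$ are distinct vertices outside $F$.

First let $|F|=r-2$, and work in the graph $L(F)$. The absence of defects gives the following rule: if an edge $a'b'$ and a vertex $y'$ lie in the neighborhood of some vertex, then $y'$ is adjacent to $a'$ or to $b'$.

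Choose a common neighbor $c$ of $a$ and $y$. If $c=b$ we are done, and if $c$ is adjacent to $b$ we apply the rule at $c$. Otherwise, choose a common neighbor $d$ of $a$ and $b$. The rule at $a$, applied to $bd$ and $c$, shows that $c$ is adjacent to $d$. The rule at $c$, applied to $ad$ and $y$, shows that $y$ is adjacent to $a$ or $d$. In the second case, apply the rule at $d$ to $ab$ and $y$.

If $|F|<r-2$, choose $c\in N(F+a+b)\cap N(F+y)$ and apply~\eqref{eq:aug} to $F+c$. This proves~\eqref{eq:aug}.

By Theorem~\ref{thm:local}, $\cG$ is the family of bases of a matroid. A $U_{2,q+2}$-minor can be obtained by contracting an independent $(r-2)$-set and then deleting elements, so it would give a daisy. (This correspondence also underlies~\cite{PWW25}.) By Theorem~\ref{thm:kung}, there are at most $\theta_r$ parallel classes.

Proposition~\ref{prop:master}(ii) shows that at least $\delta^+(\cG)/\gamma_r\ge(1-2\eta)k$ vertices are non-isolated. Applied to the link of a non-isolated vertex $v$, it gives $|N(v)|\ge\delta^+(\cG)/\gamma_{r-1}$. By~\eqref{eq:gamma}, the parallel class of $v$ therefore has at most $(1/\theta_r+2\eta)k$ elements. For small $\eta$, there are thus exactly $\theta_r$ classes, each of size $(1/\theta_r+O(\eta))k$. The equality case of Theorem~\ref{thm:kung} completes the proof.
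\end{proof}

Now let $\cH$ be near-extremal. Proposition~\ref{prop:master}(ii) gives
\[
c\sum_{T\in\partial\cH}d(T)^2\sum_{t\in T}\tau(T,t)\le\sum_{T\in\partial\cH}d(T)\Big(n-\frac{d(T)}{\gamma_r}\Big)\le o(n^{r+1}).
\]
Since $d(T)>n/2$, all but $o(n^{r-1})$ pairs $(T,t)$ have $\tau(T,t)=o(1)$. For these pairs, the Erd\H{o}s--Simonovits stability theorem~\cite{Sim68} says that the $K_{q+1}$-free graph $G_{T,t}$ differs from a complete $q$-partite graph in $o(n^2)$ pairs. It then has $o(n^3)$ triples spanning exactly one edge. Hence $\cH$ has $o(n^{r+2})$ defects.

Let $k\to\infty$ sufficiently slowly, and let $U$ be a uniformly random set of $k$ or $2k$ vertices. With probability $1-o(1)$ the following hold.
\begin{itemize}
\item $\cH[U]$ has no defects, by the first moment method.
\item $\cH[U]$ has an edge, since $|\cH|=\Omega(n^r)$ by Fact~\ref{fact:faces}(i).
\item Every $T\in\partial\cH$ inside $U$ has $|N(T)\cap U|\ge(\gamma_r-o(1))|U|$. This follows from Hoeffding's inequality with deviation $k^{2/3}$ and a union bound over the $O(k^{r-1})$ sets $T$.
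\end{itemize}
Call such a set \textbf{good}. Claim~\ref{claim:matroid} applies to $\cH[U]$ for every good $U$, with $\eta=o(1)$.

By averaging, we can fix a good $k$-set $U$ such that $U\cup U'$ is good with probability $1-o(1)$, where $U'$ is a random $k$-set disjoint from $U$. Let $P$ be the geometry of $\cH[U]$. There are finitely many possibilities for $P$, so we may assume that it is constant. For $x\notin U$, put $\varphi_0(x):=p$ if $x$ is a clone in $\cH[U+x]$ of the vertices in the part of $p$. Define $\varphi_0$ arbitrarily on all remaining vertices.

Suppose that $U\cup U'$ is good. The set $U$ contains $\theta_r$ vertices of which any two form a face of $\cH[U]$, so it meets every part of $\cH[U\cup U']$. Thus $\cH[U\cup U']$ has the same geometry $P$, and $\varphi_0$ assigns each of its non-isolated vertices in $U'$ to the correct part. It follows that $\cH$ and $\cB(P,\varphi_0)$ differ in $o(k^r)$ subsets of $U'$, and that every part of $\varphi_0$ has $(1/\theta_r+o(1))k$ vertices in $U'$. Taking expectations over $U'$ shows that $\cH$ is close to $\cB(P,\varphi_0)$.\qed

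\subsection{Proof of Proposition~\ref{prop:rigid}}\label{sec:rigid}

Write $\cB:=\cB(P,\varphi_0)$ and $V_p:=\varphi_0^{-1}(p)$. Call a vertex set \textbf{independent} if $\varphi_0$ maps it injectively onto an independent set of $P$. For a point $p$, let $L_p$ be the common link in $\cB$ of the vertices of $V_p$. The vertices in the claims below may be chosen arbitrarily along the sequence, so the error terms are uniform in them.

An independent $(r-2)$-set $S$ lies in $q+1$ hyperplanes, which form a \textbf{pencil}. The link of $S$ in $\cB$ is complete $(q+1)$-partite. It has one \textbf{class} of size $(\gamma_r/q+o(1))n$ for each hyperplane of the pencil. All but $o(n^{r-2})$ independent sets $S$ are \textbf{typical}, meaning that $L(S)$ differs from this graph in $o(n^2)$ pairs. For $r=2$, the empty set is typical.

\begin{claim}\label{claim:pencil}
Let $S$ be typical and $x\notin S$. Then $N(S+x)$ is either empty or differs in $o(n)$ vertices from the union of $q$ classes of $S$.
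\end{claim}

\begin{proof}
Non-isolated vertices of $L(S)$ have degree more than $n/2$, so only $o(n)$ of them lie outside the classes. The set $N(S+x)$ spans no $K_{q+1}$ in $L(S)$, so it has only $o(n)$ vertices in some class. If it is nonempty, then it has at least $(\gamma_r-o(1))n$ vertices, and so it contains all but $o(n)$ vertices of the other classes.
\end{proof}

\begin{claim}\label{claim:point}
For every non-isolated vertex $x$, there is a point $\varphi(x)$ with $|L(x)\triangle L_{\varphi(x)}|=o(n^{r-1})$.
\end{claim}

\begin{proof}
Let $I=\{p_1,\dots,p_{r-1}\}$ be independent in $P$. Choose a random tuple $T\in V_{p_1}\times\dots\times V_{p_{r-1}}$ and consider the event $T+x\in\cH$. By Claim~\ref{claim:pencil}, resampling one coordinate changes the outcome with probability $o(1)$. Resampling all coordinates in turn, we see that the event has probability $c_I+o(1)$ for some $c_I\in\{0,1\}$.

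Fix an independent set $I'$ of $r-2$ points. Choose a typical $S$ with $\varphi_0(S)=I'$ such that $N(S+x)$ contains a proportion $c_{I'+p}+o(1)$ of $V_p$ for every $p$ outside the span of $I'$. Claim~\ref{claim:pencil} now gives two facts. First, $c_{I'+p}$ depends only on the hyperplane spanned by $I'+p$. Second, it vanishes for exactly one or for all of the hyperplanes in the pencil of $I'$.

Any two bases of a hyperplane are joined by a sequence of single exchanges. Hence $c_I$ depends only on the span of $I$. Let $\mathcal Z$ be the set of hyperplanes on which it vanishes.

Each member of $\partial\cH$ that is not independent lies in more than $n/2$ edges of $\cH\setminus\cB$, so there are $o(n^{r-1})$ such members. On the other hand, $|L(x)|=\Omega(n^{r-1})$ by Fact~\ref{fact:faces}(i). So $\mathcal Z$ does not contain all hyperplanes.

Thus $\mathcal Z$ is a proper subset of the dual geometry that contains one point or all points of each line. Such a set is a hyperplane of the dual geometry. In other words, $\mathcal Z$ consists of the hyperplanes through some point $\varphi(x)$, and this point has the required property.
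\end{proof}

Put $\varphi(x):=\varphi_0(x)$ for isolated $x$. We call $\varphi$ the \textbf{corrected map}. Since $|L_p\triangle L_{p'}|=\Omega(n^{r-1})$ for $p\ne p'$, it agrees with $\varphi_0$ on all but $o(n)$ vertices.

\begin{claim}\label{claim:twins}
If $x\ne y$ and $\varphi(x)=\varphi(y)$, then $\{x,y\}$ is not a face.
\end{claim}

\begin{proof}
Suppose otherwise. Then $S+x+y\in\cH$ for $\Omega(n^{r-2})$ sets $S$. By Claim~\ref{claim:point}, for all but $o(n^{r-2})$ of these sets, both $N(S+x)$ and $N(S+y)$ differ in $o(n)$ vertices from $Z_S:=\{z\colon S+z\in L_{\varphi(x)}\}$.

For such an $S$, the set $Z_S$ is nonempty. So $S$ is independent and $Z_S$ is the union of $q$ of its classes. We may also take $S$ to be typical. Then $N(S+x)\cap N(S+y)$ spans a $K_q$ in $L(S)$. Together with $x$ and $y$, this is a $K_{q+2}$, a contradiction.
\end{proof}

We now prove by induction on $r$ that the corrected map satisfies $\cH\subseteq\cB(P,\varphi)$. For $r=2$, this is Claim~\ref{claim:twins}. Let $r\ge3$, fix a non-isolated vertex $x$, and put $p:=\varphi(x)$.

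By Claim~\ref{claim:twins}, $L(x)$ is an $(r-1)$-graph on $V(\cH)\setminus\varphi^{-1}(p)$. This set has $(\gamma_r/\gamma_{r-1}+o(1))n$ vertices by~\eqref{eq:gamma}, so $L(x)$ is near-extremal. By Claim~\ref{claim:point}, it is close to $\cB(P/p,\psi_0)$, where $\psi_0(y)$ is the line through $p$ and $\varphi(y)$. By induction, its corrected map $\psi$ satisfies $L(x)\subseteq\cB(P/p,\psi)$.

Suppose that $\psi(y)\ne\psi_0(y)$ for some $y\in N(x)$. Extend these two points to a basis of $P/p$, and note that $\psi_0$ takes the value $\psi_0(y)$ on all $\Omega(n)$ vertices $y'$ with $\varphi(y')=\varphi(y)$. Claim~\ref{claim:point}, applied to $y$ in $L(x)$, then gives $\Omega(n^{r-2})$ edges of $L(x)$ that contain $y$ and such a vertex $y'\ne y$. This contradicts Claim~\ref{claim:twins}.

Hence $\psi=\psi_0$ on $N(x)$. So $\varphi$ maps every edge containing $x$ onto a basis of $P$, as required.\qed

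\section{Proofs for Theorems~\ref{thm:exact} and~\ref{thm:shadow} and Corollary~\ref{cor:region}}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Part (ii) is immediate from Theorem~\ref{thm:main}.

For (i), let $n_r(d):=\sum_{i=0}^{r-1}\lceil d/q^i\rceil$, and let $d$ be the largest integer with $n_r(d)\le n$. Then $d=\gamma_rn-O(1)$.

For the lower bound we use the construction of Solomon--Stiffler~\cite{SS65}. Write
\[
d=\sigma q^{r-1}-\sum_{i=1}^{r-1}a_iq^{i-1},\qquad\text{where }\sigma=\lceil d/q^{r-1}\rceil\text{ and }0\le a_i\le q-1.
\]
Give each point of $P$ weight $\sigma$. For each $i$, choose a flat $F_i$ of rank $i$ and subtract $a_i$ from the weight of each of its points. The weights are nonnegative for large $n$.

A hyperplane misses $q^{r-1}$ points of $P$ and at most $q^{i-1}$ points of $F_i$, so its complement has weight at least $d$. Moreover, $\lceil d/q^k\rceil=\sigma q^{r-1-k}-\sum_{i>k}a_iq^{i-1-k}$ for $0\le k\le r-1$. Hence the total weight is $\sigma\theta_r-\sum_ia_i\theta_i=n_r(d)\le n$. The corresponding blowup, with isolated vertices added, has $\delta^+\ge d$.

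For the upper bound, Theorem~\ref{thm:main} shows that for large $n$ every extremal $\cH$ lies in some blowup $\cB(P,\varphi)$. It therefore suffices to prove that every nonempty $n$-vertex $r$-graph $\cH\subseteq\cB(P,\varphi)$ with $\delta^+(\cH)\ge\delta$ has $n\ge n_r(\delta)$.

We use induction on $r\ge2$. Take $T\in\partial\cH$. The set $N(T)$ meets at most $q^{r-1}$ parts, so it contains a vertex $v$ whose part $\varphi^{-1}(p)$ has at least $\lceil\delta/q^{r-1}\rceil$ vertices. The set $N(v)$ avoids this part. It has at least $n_{r-1}(\delta)$ vertices, trivially if $r=2$, and otherwise because $L(v)$ lies in a blowup of $P/p$. Adding the two bounds gives $n\ge n_r(\delta)$.

For (iii), balanced blowups have $\delta^+=\gamma_rn$. Conversely, suppose that $\delta^+(\cH)=\gamma_rn$. By Theorem~\ref{thm:main}, $\cH\subseteq\cB(P,\varphi)$ for some $P$ and $\varphi$. If $v$ is non-isolated, then $|N(v)|\ge\gamma_rn/\gamma_{r-1}$ by Proposition~\ref{prop:master}(ii). So the part of $v$ has at most $n/\theta_r$ vertices.

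Every $T\in\partial\cH$ has $d(T)\ge q^{r-1}n/\theta_r$. Hence $N(T)$ is the whole union of the $q^{r-1}$ parts outside the span of $\varphi(T)$, and each of these parts has size $n/\theta_r$. No point lies in the spans of all $(r-1)$-subsets of a basis, so $\varphi$ is balanced. Finally, $\cH$ is closed under single exchanges within $\cB(P,\varphi)$, and any two edges of $\cB(P,\varphi)$ are joined by such exchanges. Therefore $\cH=\cB(P,\varphi)$.
\end{proof}

To prove Theorem~\ref{thm:shadow}, we compare successive conditional entropies of a random edge, as in the approach of Chao--Yu~\cite{CY24} to Tur\'an-type problems. We write $\mathbb H$ for Shannon entropy.

\begin{proposition}\label{prop:entropy}
Let $r\ge2$, and let $(X_1,\dots,X_r)$ be a uniformly random ordered edge of a daisy-free $r$-graph $\cH$. Let $\mu$ be the distribution of $X_r$. Then
\[
\mathbb H(X_r\mid X_1,\dots,X_{r-1})\le\mathbb H(X_r)+\log\gamma_r.
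\]
If equality holds, then $\mu(x)d(T)=\gamma_r$ for all $T\in\partial\cH$ and $x\in N(T)$.
\end{proposition}

\begin{proof}
Let $T:=\{X_1,\dots,X_{r-1}\}$ and $Z:=\mu(X_r)d(T)$. A given member $T_0$ of $\partial\cH$ equals $T$ with probability $d(T_0)/(r|\cH|)$, and given $T$, the vertex $X_r$ is uniform on $N(T)$. So Proposition~\ref{prop:master}(i), with $w=1/|\cH|$, says that
\[
\mathbb E\Big[\mathbb E\big[\sqrt Z\mid T\big]^2\Big]\le\gamma_r.
\]
Two applications of Jensen's inequality give $\mathbb E\log Z\le\log\gamma_r$, with equality only if $Z$ is identically $\gamma_r$. It remains to note that $\mathbb E\log Z=\mathbb H(X_r\mid X_1,\dots,X_{r-1})-\mathbb H(X_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Let $(X_1,\dots,X_r)$ be a uniformly random ordered edge of $\cH$, and put $h_i:=\mathbb H(X_i\mid X_1,\dots,X_{i-1})$. Given $X_1,\dots,X_{i-1}$, the remaining coordinates form a uniformly random ordered edge of their link. So Proposition~\ref{prop:entropy} gives
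\[
h_r\le h_i+\log\gamma_{r-i+1}\qquad\text{for }1\le i\le r-1.
\]
Let $h:=h_1+\dots+h_{r-1}$, so that $h\le\log((r-1)!\,|\partial\cH|)$. Summing over $i$, we obtain
\[
(r-1)\log(r!\,|\cH|)=(r-1)(h+h_r)\le rh+\log(\gamma_2\cdots\gamma_r).
\]
This proves the inequality.

Suppose that equality holds. Then $(X_1,\dots,X_{r-1})$ is uniform on the ordered members of $\partial\cH$, so they all have the same degree $d$. Equality for $i=1$ gives $\mu(x)=\gamma_r/d$ for every non-isolated vertex $x$. Thus $\cH$ has exactly $d/\gamma_r$ non-isolated vertices, and Theorem~\ref{thm:exact}(iii) applies to them.

Conversely, consider a balanced blowup with parts of size $m$. Every face of size $i-1$ has exactly $x_i:=(\theta_r-\theta_{i-1})m$ neighbors, where $\theta_0:=0$. We have $r!\,|\cH|=x_1\cdots x_r$, $(r-1)!\,|\partial\cH|=x_1\cdots x_{r-1}$ and $x_r/x_i=\gamma_{r-i+1}$. Hence equality holds.
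\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:region}]
Theorem~\ref{thm:shadow} gives the upper bound. Balanced blowups have limiting shadow density $\prod_{j=1}^{r-2}(1-\theta_j/\theta_r)$. Adding isolated vertices realizes every smaller shadow density and preserves equality in Theorem~\ref{thm:shadow}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} gives no explicit $\varepsilon$. As a result, Theorem~\ref{thm:exact}(i) comes with no explicit lower bound on $n$. For graphs, the optimal threshold is given by the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES74}.

\begin{problem}
For a prime power $q$ and $r\ge3$, determine the supremum of the values of $\varepsilon$ for which Theorem~\ref{thm:main} holds.
\end{problem}

When no geometry exists, Theorem~\ref{thm:exact}(ii) shows that the density drops below $\gamma_r$, but we do not determine its value. The first such case is $q=6$.

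\begin{problem}
Determine $\gamma^+(J_8)$.
\end{problem}

Finally, Corollary~\ref{cor:region} leaves $g(J_4,x)$ undetermined for $x\in(6/7,1]$. This range is likely to be harder, since a solution would also settle the conjecture from~\cite{BLM11} that $J_4$ has Tur\'an density $1/2$.

\end{document}
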